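\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{noitemsep}
\setlist[enumerate,1]{label=\textnormal{(\textit{\roman*})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PSL}{\mathsf{PSL}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\phi}{\varphi}

\title{Separated local Moufang sets and Jordan pairs}
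\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study special local Moufang sets with a non-trivial separated radical, in residue characteristic different from $2$, $3$ and $5$. We prove that the residue always comes from a Jordan division pair, and that the root groups are abelian as soon as one $\mu$-map is an involution. In that case, the local Moufang set comes from a local Jordan pair after factoring out its socle. No linearity, finite-dimensionality or compactness is assumed.
\end{abstract}

\section{Introduction}

Moufang sets are the doubly transitive structures by which J.~Tits axiomatized the algebraic groups of relative rank one \cite{Tits}. Each Jordan division algebra provides a Moufang set that is special and has abelian root groups \cite{DW}. Two of the main conjectures of the subject assert the converse: a special Moufang set should have abelian root groups, and a special Moufang set with abelian root groups should come from a Jordan division algebra; see \cite{Course}.

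T.~De Medts and E.~Rijcken developed a version of the theory for groups over local rings \cite{DR1,DR2}. They proved that a special local Moufang set of residue characteristic not $2$ or $3$ comes from a local Jordan pair under three further hypotheses: the root groups are abelian, the polarizations of the $\mu$-maps are bilinear, and a certain identity $(*)$ holds \cite[Theorem~6.4]{DR2}. The first two of these are the local forms of the two conjectures, and the second amounts to assuming that the prospective Jordan operators are quadratic.

The purpose of this paper is to derive these hypotheses instead of assuming them. Our tool is the radical, so our methods apply to local Moufang sets that are \emph{not} Moufang sets. We call a local Moufang set \emph{separated} or \emph{strongly separated} if its points can be distinguished in a tower of quotients whose steps are central in a suitable sense, and \emph{locally faithful} if the Hua subgroup acts faithfully on the radical. For $\PSL_2$ over a Noetherian local ring, strong separatedness follows from Krull's intersection theorem, and local faithfulness means that the ring has positive depth.

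In residue characteristic not $2$, $3$ or $5$, we show that \emph{a strongly separated, locally faithful local Moufang set comes from a local Jordan pair if and only if it is special} (Theorem~\ref{thm:main}). We also show that \emph{both conjectures hold for the residue of every separated special local Moufang set with non-trivial radical} (Theorem~\ref{thm:residue}). If the root groups are known to be abelian, then characteristic $5$ is allowed, and without local faithfulness we still obtain a Jordan pair modulo the socle (Theorem~\ref{thm:socle}). We do not prove the conjectures for arbitrary Moufang sets; Remark~\ref{rem:limits} describes what is left over.

Apart from \cite{DR2} and its model \cite{DS}, the closest earlier results concern Moufang sets with a finiteness property. Those at infinity of locally finite trees are treated in \cite{CDM,CG}. M.~Gr\"uninger \cite{Gr} proved the second conjecture for root groups that are finite-dimensional over a suitable infinite field of operators. He expands an inverse as a geometric series in a scalar, and the iteration in Proposition~\ref{prop:key} can be seen as a substitute for this expansion when no such scalars are available. For Moufang sets, the root groups are abelian if and only if all $\mu$-maps are involutions \cite{DST}.

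\paragraph*{Outline of the paper.}
Section~\ref{sec:LMS} fixes notation and introduces separatedness. In section~\ref{sec:abelian}, the root groups are abelian. We first prove that the $\mu$-maps act quadratically on the radical, and then use Hua's identity to transfer this to the whole root group. In section~\ref{sec:layers}, we drop commutativity and determine how the root groups act on the layers of the radical. Section~\ref{sec:main} combines the two parts.

\section{Local Moufang sets}\label{sec:LMS}

\subsection{Definition and conventions}

All maps act on the right. References to \cite{DR2} follow the numbering of the arXiv version.

\begin{definition}
Let $\sim$ be an equivalence relation on a set $X$, whose set of classes $\overline X$ has at least three elements. A \emph{local Moufang set} $\M$ on $X$ is a family of groups $U_x$ ($x\in X$) of permutations preserving $\sim$, generating a group $G$, such that
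\begin{itemize}
\item $U_x$ fixes $x$ and is regular on $X\setminus\overline x$;
\item the group induced by $U_x$ on $\overline X$ depends only on $\overline x$ and is regular on $\overline X\setminus\{\overline x\}$;
\item $U_x^g=U_{xg}$ for all $g\in G$.
\end{itemize}
The induced Moufang set $\overline\M$ on $\overline X$ is the \emph{residue} of $\M$.
\end{definition}

\begin{notation}\leavevmode
\begin{itemize}
\item We choose points $0\not\sim\infty$ and write $H$ for their joint stabilizer in $G$, the \emph{Hua subgroup}. A \emph{unit} is a point equivalent to neither of them.
\item For $x\not\sim\infty$, let $\alpha_x\in U_\infty$ send $0$ to $x$. For $y\not\sim0$, let $\beta_y\in U_0$ send $\infty$ to $y$.
\item We make $U:=X\setminus\overline\infty$ and $U':=X\setminus\overline0$ into groups by $xz:=x\alpha_z$ and $y\circ w:=y\beta_w$. The \emph{radical} $R:=\overline0$ is a normal subgroup of $U$, and $\overline U:=U/R$ is a root group of the residue.
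\item For a unit $x$, the \emph{$\mu$-map} $\mu_x$ is the unique element of $U_0\alpha_xU_0$ that swaps $0$ and $\infty$.
\end{itemize}
\end{notation}

Both $U$ and $U'$ are generated by the units. The group $H$ acts on them by automorphisms, and every $\mu$-map $\mu$ induces isomorphisms $U\to U'$ and $U'\to U$. Moreover, $G=\langle U_\infty,\mu\rangle$ by \cite[Proposition~2.4]{DR2}.

\subsection{Special local Moufang sets}

\begin{definition}
We call $\M$ \emph{special} if each unit $x$ has the same inverse $x^{-1}$ in $U$ and in $U'$. We exclude small residue characteristics by the following condition, for $n=3$ or $n=5$:
\begin{itemize}[leftmargin=8ex]
\item[$(\mathrm T_n)$] if $x$ is a unit and $1\leq k\leq n$, then $x^k$ is a unit.
\end{itemize}
Powers are always taken in $U$. We set $\Lambda:=\Z[1/6]$.
\end{definition}

\begin{lemma}\label{lem:special}
Let $\M$ be special, and let $x,y$ be units.
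\begin{enumerate}
\item\label{it:braid} $\mu_x=\beta_x^{-1}\alpha_x\beta_x^{-1}=\alpha_x\beta_x^{-1}\alpha_x$ and $x\mu_x=x\mu_x^{-1}=x^{-1}$.
\item\label{it:line} If $xy$ is a unit, then $x\mu_{xy}=(xy)^{-1}(x\mu_y)y^{-1}$.
\item\label{it:roots} If $(\mathrm T_n)$ holds and $k\leq n$, then $x$ has a unique $k$-th root, and $x^k\mu_y=(x\mu_y)^{1/k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[Proposition~2.8, Lemmas~3.2 and~3.3, Corollary~3.7]{DR2}.
\end{proof}

Under $(\mathrm T_3)$, the powers $x^t$ of a unit are therefore defined for $t\in\Lambda$. For $s,t\in\Lambda^\times$, we get
\begin{equation}\label{eq:powers}
x^s\mu_y=(x\mu_y)^{1/s},\qquad x^s\mu_{x^t}=x^{-t^2/s},\qquad x^2\circ x^2=x .
\end{equation}
We will need one theorem about ordinary Moufang sets.

\begin{theorem}[Segev and Weiss \cite{SW}]\label{thm:SW}
If a root group of a special Moufang set is not an elementary abelian $2$-group, then it has no proper non-trivial subgroup invariant under the Hua subgroup.
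\end{theorem}

\subsection{Separated local Moufang sets}

Quotients and inverse limits of local Moufang sets were studied in \cite{Ri}. The following terminology suffices for us.

\begin{definition}
A \emph{congruence} is a $G$-invariant equivalence relation $\equiv$ refining $\sim$, such that $\alpha_i$ acts trivially on $X/{\equiv}$ whenever $i\equiv0$. Its \emph{ideal} is the class $I$ of $0$.
\end{definition}

The ideal is an $H$-invariant normal subgroup of $U$, and the classes in $U$ are its cosets. The root groups induce a local Moufang set $\M/I$ on $X/{\equiv}$. It has the same residue as $\M$, its $\mu$-maps are induced by those of $\M$, and it is special if $\M$ is.

\begin{definition}\label{def:sep}
Let $G_1$ be the kernel of $G$ on $\overline X$, and let $G^\circ\leq G_1$ be the normal closure in $G$ of $\{\alpha_r\mid r\in R\}$. A \emph{filtration} is a sequence of congruences $\equiv_n$ with ideals
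\[R=I_1\geq I_2\geq\cdots,\qquad \textstyle\bigcap_n I_n=\{0\}.\]
For $N\leq G$, it is \emph{$N$-central} if, for all $n$ and all $i\in I_n$, the element $\alpha_i$ commutes with $N$ on $X/{\equiv_{n+1}}$. We say that $\M$ is
\begin{itemize}
\item \emph{separated} if it has a $G^\circ$-central filtration;
\item \emph{strongly separated} if it has a $G_1$-central filtration;
\item \emph{locally faithful} if $H$ acts faithfully on $R$.
\end{itemize}
In the first two cases we fix such a filtration, and call the groups $I_n/I_{n+1}$ the \emph{layers}.
\end{definition}

\begin{examples}\label{ex}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Let $(A,\m)$ be a commutative local ring with $6\in A^\times$ and $\bigcap\m^n=0$, and let $\PSL_2(A)$ act on the projective line. A matrix that is scalar modulo $\m$ and a matrix that is trivial modulo $\m^n$ commute modulo $\m^{n+1}$, so this local Moufang set is strongly separated. As $H$ consists of the maps $x\mapsto a^2x$, it is locally faithful precisely when $\m$ has zero annihilator.
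\item Let $W$ be a Jordan division pair and $V=W\otimes\Z[\varepsilon]$ with $\varepsilon^2=0$. In the local Moufang set $\M(V)$ of \cite{DR2}, the classes are affine spaces, permuted by $G$ through affine maps. Each $\alpha_r$ with $r\in R$ acts on every class by a translation. Hence $G^\circ$ is abelian and $\M(V)$ is separated.
\end{enumerate}
\end{examples}

\begin{lemma}\label{lem:layers}
Let $L$ be a layer of an $N$-central filtration, where $N=G^\circ$ or $N=G_1$.
\begin{enumerate}
\item $L$ is centralized by $R$, and in particular abelian.
\item The stabilizer $G_0$ of $0$ acts on $L$ by automorphisms, and $N\cap G_0$ acts trivially.
\item If $\M$ is special and $x\sim x'$ are units, then $\mu_x^{-1}\mu_{x'}\in H\cap G^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement holds because $\alpha_r\in N$ for $r\in R$. Let $i,j\in I_n$ and $g\in G_0$. Since $\alpha_j^g\in N$, we have
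\[(ij)g=0\alpha_{ig}\alpha_j^g\equiv_{n+1}0\alpha_j^g\alpha_{ig}=(jg)(ig).\]
If also $g\in N$, then $ig=0\alpha_ig\equiv_{n+1}0g\alpha_i=i$. Finally, $\alpha_x,\beta_x$ agree with $\alpha_{x'},\beta_{x'}$ modulo $G^\circ$, so the last statement follows from Lemma~\ref{lem:special}\ref{it:braid}.
\end{proof}

\section{Separated local Moufang sets with abelian root groups}\label{sec:abelian}

\subsection{The operators \texorpdfstring{$Q_x$}{Qx}}

In this section, $\M$ is special, satisfies $(\mathrm T_3)$ and has abelian root groups.

\begin{notation}
We write $U$ and $U'$ additively, as $V^+$ and $V^-$, and we set $R^+:=\overline0$ and $R^-:=\overline\infty$. By \cite[Proposition~3.10]{DR2}, both $V^\sigma$ are $\Lambda$-modules. For a unit $x\in V^\sigma$, we let $Q_x\colon V^{-\sigma}\to V^\sigma$ be the restriction of $\mu_x$, and we let $x^*$ be the point $-x$, regarded as an element of $V^{-\sigma}$. We set $Q_{x,z}:=Q_{x+z}-Q_x-Q_z$ whenever the three terms are defined.
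\end{notation}

Conjugation by a $\mu$-map interchanges the two signs, so we will only prove statements for one of them.

\begin{lemma}\label{lem:Q}
The $\mu$-maps are involutions. For units $x,c\in V^+$, $y\in V^-$ and for $t\in\Lambda^\times$, we have
\begin{equation}\label{eq:basic}
x^*Q_x=x,\quad (tx)^*=t^{-1}x^*,\quad Q_{x^*}=Q_x^{-1},\quad Q_{tx}=t^2Q_x,\quad Q_{yQ_x}=Q_xQ_yQ_x .
\end{equation}
If $x+c$ is a unit as well, then
\begin{align}
Q_{x^*+c^*}&=Q_x^{-1}Q_{x+c}Q_c^{-1}=Q_c^{-1}Q_{x+c}Q_x^{-1},\label{eq:sum}\\
c^*Q_{x+c}&=c^*Q_x+2x+c,\label{eq:line}\\
x+c^*Q_x&=\bigl(x^*-(x+c)^*\bigr)^*.\label{eq:hua}
\end{align}
\end{lemma}
\begin{proof}
Everything up to \eqref{eq:sum} follows from Lemma~\ref{lem:special} and \cite[Propositions~3.8 and~3.15]{DR2}, and \eqref{eq:line} is Lemma~\ref{lem:special}\ref{it:line}. Hua's identity \eqref{eq:hua} is obtained by applying $\mu_x=\mu_x^{-1}=\alpha_x^{-1}\beta_x\alpha_x^{-1}$ to the point $-c$.
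\end{proof}

The bilinearity hypothesis of \cite{DR2} reads as follows.
\begin{itemize}[leftmargin=8ex]
\item[(J4)] The map $(x,z)\mapsto Q_{x,z}$, defined when $x$, $z$ and $x+z$ are units, extends to a biadditive map $V^\sigma\times V^\sigma\to\Hom(V^{-\sigma},V^\sigma)$.
\end{itemize}
We first observe that the additional identity $(*)$ of \cite[Theorem~6.4]{DR2} can be omitted.

\begin{proposition}\label{prop:J4}
If \textnormal{(J4)} holds, then $\M\cong\M(V)$ for a local Jordan pair $V$.
\end{proposition}
\begin{proof}
By \cite[Theorem~5.12]{DR2}, $V=(V^+,V^-)$ is a local Jordan pair with radical $(R^+,R^-)$, in which a unit $x$ has quadratic operator $Q_x$ and inverse $x^*$. The point set of $\M(V)$ is a union of copies of $V^+$ and $V^-$, in which a unit $x$ is identified with $-x^*$ \cite[Proposition~4.8]{DR2}. We can thus identify it with $(X,\sim)$.

By \cite[Definition~4.12, Propositions~4.14 and~4.17]{DR2}, $\M(V)$ is special, and the two local Moufang sets have the same $\mu$-maps, the same action of $\alpha_x$ on $V^+$, and the same action of $\beta_y$ on $V^-$. In both of them,
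\begin{equation}\label{eq:infty}
\alpha_x=\mu_x\alpha_x^{-1}\beta_x\qquad\text{for all units $x$.}
\end{equation}
When the right hand side is applied to a point of $R^-$, the map $\alpha_x^{-1}$ is evaluated in $R^+$, and $\beta_x$ is evaluated at a unit. So the two actions of $\alpha_x$ agree on $R^-$ too. Hence $U_\infty$, $G$ and all root groups coincide.
\end{proof}

To work towards (J4), we need to give a meaning to $c^*Q_x$ when $x$ is not a unit.

\begin{lemma}\label{lem:phi}
Let $c\in V^+$ be a unit. The map $x\mapsto c^*Q_x$ on units extends uniquely to a map $\phi_c\colon V^+\to V^+$ such that
\begin{equation}\label{eq:phi}
\phi_c(x+tc)=\phi_c(x)+2tx+t^2c\qquad\text{for all $x\in V^+$ and $t\in\Lambda$.}
\end{equation}
We have $\phi_c(0)=0$ and $\phi_c(-x)=\phi_c(x)$. If $I$ is the ideal of a congruence and $x-x'\in I$, then $\phi_c(x)-\phi_c(x')\in I$.
\end{lemma}
\begin{proof}
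For $r\in R^+$, we must set $\phi_c(r):=c^*Q_{r+c}-2r-c$. Fix $x$, put $\psi(t):=\phi_c(x+tc)-2tx-t^2c$, and call $t$ \emph{good} if $x+tc$ is a unit. If $t,t'$ are good and $t'-t\in\Lambda^\times$, then \eqref{eq:line} for the unit $(t'-t)c$ gives $\psi(t)=\psi(t')$.

Any two good values lie in an arithmetic progression of step $6^{-k}$, and among two consecutive terms at least one is good. We can therefore connect them through good values by steps $6^{-k}$ and $2\cdot6^{-k}$. If $t$ is not good, then $t+1$ is good, and $\psi(t)=\psi(t+1)$ by definition. Thus $\psi$ is constant, which is \eqref{eq:phi}. Finally, $\phi_c(0)=c-c=0$, and the last two assertions hold for units and extend to $R^+$ by \eqref{eq:phi}.
\end{proof}

\subsection{The parallelogram law on the radical}

For the rest of this section, we assume that $\M$ is separated. The next proposition is the heart of the argument.

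\begin{proposition}\label{prop:key}
Let $z\sim c$ be units in $V^+$. Then for all $x\in V^+$,
\begin{equation}\label{eq:par}
\phi_c(x+z)+\phi_c(x-z)=2\phi_c(x)+2\phi_c(z).
\end{equation}
\end{proposition}
\begin{proof}
Starting from $(z_0,c_0):=(z,c)$, define
\[z_{k+1}:=z_k+c_k,\qquad c_{k+1}:=c_k+z_k^*Q_{c_k}.\]
By induction, $z_k\sim c_k\sim2^kc$, so these are units. By \eqref{eq:hua}, $c_{k+1}^*=c_k^*-z_{k+1}^*$. Put
\[T_k(x):=\phi_{c_k}(x+z_k)-\phi_{c_k}(x)-\phi_{c_k}(z_k).\]
Then $T_k(0)=0$, and \eqref{eq:phi} gives
\begin{equation}\label{eq:period}
T_k(x+tc_k)=T_k(x)+2tz_k\qquad\text{for all $t\in\Lambda$.}
\end{equation}

We first claim that $T_k$ does not depend on $k$. It suffices to show that $D:=T_1-T_0$ vanishes. If $x$ and $x+z_1$ are units, then $z_1^*Q_{x,z_1}=2x$ by \eqref{eq:line}, and $c^*Q_{x,z+c}=T_0(x)+2x$ by \eqref{eq:phi}. Hence
\[T_1(x)=(c^*-z_1^*)Q_{x,z_1}=T_0(x).\]
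So $D$ vanishes outside the two classes $R^+$ and $-z_1+R^+$. By \eqref{eq:period}, the function
\[D(x+c_1)-D(x)=2z_1-T_0(x+c_1)+T_0(x)\]
is invariant under $x\mapsto x+c$. It vanishes on $z_1+R^+$, because $c_1\sim z_1$ and $z_1,2z_1,3z_1$ are units. As $z_1\sim2c$, it vanishes on the two exceptional classes as well. This gives $D=0$ first on $R^+$ and then on $-z_1+R^+$, and the claim follows. We write $T:=T_k$.

Next, we show that the $z_k$ satisfy a linear recursion. By \eqref{eq:line},
\[z_k^*Q_{z_{k+1}}=z_k^*Q_{c_k}+2c_k+z_k=z_{k+2}.\]
Now \eqref{eq:basic} yields $Q_{z_{k+2}}=Q_{z_{k+1}}Q_{z_k}^{-1}Q_{z_{k+1}}$. Therefore the automorphism $h:=Q_{z_k}^{-1}Q_{z_{k+1}}$ of $V^+$ is independent of $k$, and $z_{k+2}=z_kh$. With $K:=\sum_k\Lambda c_k$, we obtain
\[z(h-1)h^k=z_{2k+2}-z_{2k}=c_{2k}+c_{2k+1}\in K\qquad\text{for all $k\geq0$.}\]

We have $h=4g$, where $g=\mu_{2z}^{-1}\mu_{z_1}$. Since $2z\sim z_1$, Lemma~\ref{lem:layers} shows that $g$ acts trivially on $V^+/R^+$ and on all layers. Thus $(h-4)^n$ maps $V^+$ into $I_n$. Write $(h-4)^n=(-3)^n+(h-1)q(h)$, with $q$ an integer polynomial, and apply this operator to $(-3)^{-n}z$. We find that
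\[z\in K+I_n\qquad\text{for every $n$.}\]

By \eqref{eq:period}, $T(x+w)=T(x)+T(w)$ for all $w\in K$. As $T$ respects congruence modulo $I_n$, it follows that $T(x+z)-T(x)-T(z)$ lies in every $I_n$, and hence is $0$. Consequently, $\phi_c(x+z)-2\phi_c(x)+\phi_c(x-z)=T(x)-T(x-z)$ is independent of $x$. Its value at $x=0$ is $2\phi_c(z)$.
\end{proof}

\begin{corollary}\label{cor:rad}
There are unique homomorphisms $Q_r\colon V^-\to V^+$, for $r\in R^+$, such that $\phi_c(r)=c^*Q_r$ for all units $c$. They map $R^-$ into $R^+$. For all $x,z\in V^+$, the operator
\[P(x,z):=Q_{x+z}+Q_{x-z}-2Q_x-2Q_z\]
vanishes on $R^-$. On $R^-$, the operator $Q_{x,z}$ is biadditive in $(x,z)$, and $Q_{x,x}=2Q_x$.
\end{corollary}
\begin{proof}
By \eqref{eq:phi}, the difference of the two sides of \eqref{eq:par} is unchanged when $z$ is replaced by $z-c$. So \eqref{eq:par} also holds for all $z\in R^+$. For any unit $e$, the homomorphism
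\begin{equation}\label{eq:Qr}
Q_r:=\tfrac12(Q_{e+r}+Q_{e-r})-Q_e
\end{equation}
therefore has the required property, and it is unique because the units generate $V^-$.

For the same reason, $P(x,z)=0$ if $z\in R^+$. If $z$ is a unit, then $P(x,z)$ vanishes on the coset $z^*+R^-$ by Proposition~\ref{prop:key}, and hence on $R^-$. The last statement is the standard consequence of the parallelogram law for maps into a group without $2$-torsion \cite{JvN}.
\end{proof}

\subsection{From the radical to a Jordan pair}

\begin{definition}
The \emph{socle} consists of the two subgroups
\[S^\sigma:=\{s\in V^\sigma\mid Q_{s,w}\text{ vanishes on $R^{-\sigma}$ for all $w\in V^\sigma$}\}.\]
\end{definition}

In Example~\ref{ex}(1), this is the annihilator of $\m$.

\begin{proposition}\label{prop:transfer}
The images of the operators $P(x,z)$, for $x,z\in V^+$, and $Q_s$, for $s\in S^+$, are contained in $S^+$.
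\end{proposition}
\begin{proof}
Fix a unit $w\in V^+$. For $x\in V^+$ and $y\in V^-$, let $\lambda(x)$ and $\lambda'(y)$ be the restrictions to $R^-$ of $Q_{x,w}$ and $Q_wQ_{y,w^*}$, respectively. By Corollary~\ref{cor:rad}, $\lambda$ and $\lambda'$ are additive. For every unit $x$, we have
\[\lambda'(x^*)=\lambda(x)Q_x^{-1}.\]
Indeed, this follows from \eqref{eq:sum} if $x+w$ is a unit, and otherwise we can replace $x$ by $-x$. Equivalently, $\lambda(y^*)=\lambda'(y)Q_y^{-1}$ for every unit $y\in V^-$.

Let $c$, $x$ and $x+c$ be units, and take $y:=x^*-(x+c)^*$. By \eqref{eq:sum},
\[Q_y^{-1}=Q_xQ_c^{-1}Q_{x+c}=Q_{x+c}Q_c^{-1}Q_x.\]
Using \eqref{eq:hua}, we obtain
\begin{align*}
\lambda(x+c^*Q_x)&=\bigl(\lambda(x)Q_x^{-1}-\lambda(x+c)Q_{x+c}^{-1}\bigr)Q_y^{-1}\\
&=\lambda(x)Q_c^{-1}Q_{x+c}-\lambda(x+c)Q_c^{-1}Q_x,
\end{align*}
which simplifies to
\begin{equation}\label{eq:lambda}
\lambda(c^*Q_x)=\lambda(x)Q_c^{-1}Q_{x,c}-\lambda(c)Q_c^{-1}Q_x .
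\end{equation}
For arbitrary $x$, replacing $x$ by $x+c$ adds $2\lambda(x)+\lambda(c)$ to both sides. Hence \eqref{eq:lambda} holds for all $x\in V^+$.

On the right hand side, $Q_{x,c}$ and $Q_x$ are only applied to elements of $R^-$. This side is therefore quadratic in $x$, and it vanishes for $x\in S^+$. So $\lambda$ annihilates $c^*P(x,z)$ and $c^*Q_s$. This holds for all units $w$ and $c$, and the result follows by additivity.
\end{proof}

\begin{theorem}\label{thm:socle}
Let $\M$ be a separated special local Moufang set with abelian root groups and non-trivial radical, satisfying $(\mathrm T_3)$.
\begin{enumerate}
\item $S^+$ is the ideal of a congruence.
\item\label{it:quot} If $I\geq S^+$ is the ideal of a congruence, then $\M/I\cong\M(V)$ for a local Jordan pair $V$. This applies in particular to $\M/S^+$ and to $\overline\M$.
\item\label{it:faithful} If $\M$ is locally faithful, then $S^+=0$, so $\M$ itself comes from a local Jordan pair.
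\end{enumerate}
\end{theorem}
\begin{proof}\leavevmode
\begin{enumerate}
\item For $s\in S^+$, the operator $Q_s$ vanishes on $R^-\neq0$, so $s$ is not a unit. Thus $S^+\leq R^+$. If $\mu$ is a $\mu$-map, then $Q_{x\mu}=\mu Q_x\mu$ for all $x$, by \eqref{eq:basic} and \eqref{eq:Qr}. Hence $\mu$ swaps $S^+$ and $S^-$. For a unit $x$ and $s\in S^+$, we have $x^*Q_{x+s}=x+2s+x^*Q_s$ by \eqref{eq:phi}, so Proposition~\ref{prop:transfer} gives
\[(x+s)^*-x^*=-(s+x^*Q_s)Q_{x+s}^{-1}\in S^-.\]
By symmetry, the cosets of $S^+$ and of $S^-$ induce the same partition of the units. Together they define an equivalence relation on $X$.

This relation is preserved by the $\mu$-maps, by $U_\infty$ on $V^+$ and by $U_0$ on $V^-$. By \eqref{eq:infty}, it is then preserved by $U_\infty$ on $R^-$, and so by $G$. Finally, $\mu_{x+s}$ and $\mu_x$ agree on $R^-$, so \eqref{eq:infty} shows that $\alpha_{x+s}$ and $\alpha_x$ agree on $R^-/S^-$. Hence $\alpha_s$ fixes every class.
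\item By Lemma~\ref{lem:phi} and \eqref{eq:Qr}, the map $x\mapsto Q_x$ passes to the quotient. There it satisfies the parallelogram law, by Proposition~\ref{prop:transfer}. So (J4) holds in $\M/I$, and we can apply Proposition~\ref{prop:J4}.
\item Let $s\in S^+$ and let $e$ be a unit. The elements $\mu_e\mu_{e\pm s}$ of $H$ fix $R^+$ pointwise, so they are trivial. Therefore $0=e^*Q_{e+s}-e^*Q_{e-s}=4s$.\qedhere
\end{enumerate}
\end{proof}

\section{The action of the root groups on the layers}\label{sec:layers}

In this section, $\M$ is a separated special local Moufang set satisfying $(\mathrm T_5)$, with arbitrary root groups. We fix a layer $L=I_n/I_{n+1}$. After passing to $\M/I_{n+1}$, we may assume that $L=I_n$ is an abelian normal subgroup of $U$. We write $U$ multiplicatively again, but use additive notation inside $L$ and its endomorphism ring. The automorphism $v\mapsto g^{-1}vg$ of $L$ is denoted by $c_g$.

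\subsection{The root groups act quadratically}

\begin{proposition}\label{prop:quadratic}
We have $(c_g-1)^2=0$ for all $g\in U$. Multiplication by $2$, by $3$ and by $5$ is bijective on $L$.
\end{proposition}
\begin{proof}
As $R$ centralizes $L$, we may assume that $g$ is a unit. Write $c:=c_g$ and $a:=g^2$. Fix $m\in L$ and consider the four units $x_i:=a^im$, where $i=\pm1,\pm2$. By \eqref{eq:powers}, applied modulo $L$, there are $v_i,f_i\in L$ with
\begin{alignat*}{3}
a^2\mu_{x_i}&=g^{-1}v_i,&\qquad a\mu_{x_i}&=g^{-2}f_i&\qquad&(i=\pm1),\\
a^4\mu_{x_i}&=g^{-2}v_i,& a\mu_{x_i}&=g^{-8}f_i&&(i=\pm2).
\end{alignat*}
Since $(a^k\mu_{x_i})^k=a\mu_{x_i}$, we have
\begin{equation}\label{eq:fv}
f_{\pm1}=v_{\pm1}(1+c^{-1}),\qquad f_{\pm2}=v_{\pm2}(1+c^{-2}+c^{-4}+c^{-6}).
\end{equation}
Lemma~\ref{lem:special}\ref{it:line} says that $a^{q-p}\mu_{x_q}=x_q^{-1}(a^{q-p}\mu_{x_p})x_p^{-1}$ for $p<q$. For $v\in L$ and $t':=t-2p-2q$, we have
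\[x_q^{-1}(g^tv)x_p^{-1}=g^{t'}\bigl(vc^{-2p}-m(c^{t'}+c^{-2p})\bigr).\]
The pairs $(p,q)=(-2,-1)$, $(-1,1)$, $(1,2)$ and $(-2,2)$ thus give
\begin{align*}
f_{-1}&=f_{-2}c^4-m(c^{-2}+c^4),& v_1&=v_{-1}c^2-m(c^{-1}+c^2),\\
f_2&=f_1c^{-2}-m(c^{-8}+c^{-2}),& v_2&=v_{-2}c^4-m(c^{-2}+c^4).
\end{align*}
Using \eqref{eq:fv}, we compute $f_{-2}c^4-f_2$ from the first three equations, and then from the last:
\begin{align*}
f_{-2}c^4-f_2&=m(c^4+1+c^{-1}+2c^{-2}+c^{-3}+c^{-4}+c^{-8}),\\
f_{-2}c^4-f_2&=m(c^4+c^2+1+2c^{-2}+c^{-4}+c^{-6}+c^{-8}).
\end{align*}
As $m$ was arbitrary, $c^2-c^{-1}-c^{-3}+c^{-6}=0$, that is,
\[(c^3-1)(c^5-1)=0.\]

Let $k\in\{2,3,5\}$ and $\nu_k:=1+c+\dots+c^{k-1}$, so that $(gv)^k=g^k(v\nu_k)$. Units have unique $k$-th roots in both $\M$ and $\M/L$, so $\nu_k$ is bijective. Cancelling $\nu_3\nu_5$ gives $(c-1)^2=0$. This also applies to $g^{1/2}$, and we find $\nu_2=2c_{g^{1/2}}$, $\nu_3=3c$ and $\nu_5=5c^2$. This proves the last statement.
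\end{proof}

\subsection{Opposite root groups}

\begin{notation}
For a unit $a$, we define endomorphisms of $L$ by
\[E_a:=c_{a^{1/2}}-1,\qquad F_a:=\beta_a-1.\]
Here $\beta_a$ acts on $L$ as an element of $G_0$. By Lemma~\ref{lem:layers}, $E_a$ and $F_a$ depend only on $\overline a$. We also set $h_a:=\mu_a\mu_{a^2}^{-1}\in H$. By \eqref{eq:powers}, $ah_a=a^4$.
\end{notation}

\begin{proposition}\label{prop:EF}
Let $a$ be a unit, and write $E:=E_a$, $F:=F_a$ and $\Pi:=EF+FE$.
\begin{enumerate}
\item $E^2=F^2=0$, $EFE=E$ and $FEF=F$. Moreover, $E_{a^2}=2E$ and $F_{a^2}=\frac12F$.
\item\label{it:torus} On $L$, we have $\mu_a^2=1-2\Pi$ and $h_a=4(1-\Pi)+2EF+8FE$.
\item\label{it:central} If $E=0$, then $(va)\mu_a=va^{-1}$ for all $v\in L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\alpha,\beta,\mu$ for $\alpha_a,\beta_a,\mu_a$, and put $u:=1+E$. For $t\in\Lambda$ and $v\in L$, let $[t,v]:=a^{t/2}va^{t/2}$. By Proposition~\ref{prop:quadratic}, $c_g+c_g^{-1}=2$ for all $g$, so
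\[[t,v]\alpha=[t+1,vu],\qquad[t,v]^{-1}=[-t,-v],\qquad[t,v]^2=[2t,2v].\]
Let $z$ be the automorphism of $L$ induced by $\mu^2$. Since $\mu^2\in H$ fixes $a$, we have $[t,v]\mu^2=[t,vz]$, and $z$ commutes with $u$.

By Lemma~\ref{lem:special}\ref{it:braid}, $\alpha=\beta\mu\beta$. For $r\in L$, this gives $ra=(r\beta\mu)\circ a$, and hence $(ra)\mu=(r\beta z)a^{-1}$. In other words,
\[[1,v]\mu=[-1,vA],\qquad\text{where }A:=u^{-1}\beta zu^{-1}\in\Aut(L).\]
If $t=\pm2^k$ with $k\in\Z$, then $[t,v]=[1,t^{-1}v]^t$, so \eqref{eq:powers} yields
\begin{equation}\label{eq:A}
[t,v]\mu=[-t^{-1},t^{-2}vA].
\end{equation}
In particular, $A^2=z$. From $a\mu=a^{-1}$ we get $\beta^{-1}=\mu^{-1}\alpha\mu$, so $\mu=\alpha\mu^{-1}\alpha\mu\alpha$. We apply this product to $[1,v]$. The first coordinate runs through $2,-\frac12,\frac12,-2,-1$, the two scalar factors from \eqref{eq:A} cancel, and we find $A=uA^{-1}uAu$. On $L$, we therefore have
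\[\beta^{-1}=zu^{-1}A^{-1}u^{-1}=u^{-1}Au^{-1}=A^{-1}uA.\]
Thus $F^2=0$. As $\beta_{a^2}^2=\beta_a$, we get $F_{a^2}=\frac12F$, and clearly $E_{a^2}=2E$.

Conjugation by $A$ swaps $u$ and $\beta^{-1}$, so
\[A=(1+E)(1-F)(1+E)=(1-F)(1+E)(1-F).\]
Expanding gives $E-EFE=FEF-F$. Replacing $a$ by $a^2$ multiplies the left hand side by $2$ and the right hand side by $\frac12$, so both sides vanish. This proves (\textit{i}).

It follows that $A=1-\Pi+E-F$, whence $z=A^2=1-2\Pi$. If $E=0$, then $F=0$ and $A=1$, which proves \ref{it:central}. For the unit $a^2$, the operator $A$ becomes $B=1-\Pi+2E-\frac12F$, and \eqref{eq:A} gives $[4,w]\mu_{a^2}=[-1,\frac14wB]$. Comparing this with $[1,v]h_a=[4,vh_a]$, we conclude that
\[h_a=4AB^{-1}=4(1-\Pi+E-F)(1-\Pi-2E+\tfrac12F)=4(1-\Pi)+2EF+8FE.\qedhere\]
\end{proof}

\section{Characterizing the local Moufang sets of Jordan pairs}\label{sec:main}

We can now remove the assumption on the root groups. We begin with the residue.

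\begin{proposition}\label{prop:resabelian}
Let $\M$ be a separated special local Moufang set with non-trivial radical, satisfying $(\mathrm T_5)$. Then $\overline U$ is abelian.
\end{proposition}
\begin{proof}
Factoring out the first $I_{n+1}$ that differs from $R$, we may assume that $R$ is itself a layer $L$. Suppose that $\overline U$ is not abelian. Then it is perfect, by Theorem~\ref{thm:SW}.

Let $1+A$ and $1+B$ lie in the image of $\overline U$ in $\Aut(L)$. By Proposition~\ref{prop:quadratic}, $A^2=B^2=0$ and $(1+A)(1+B)+(1-B)(1-A)=2$. So any two such operators anticommute. The commutator of $1+A$ and $1+B$ is then $1+2AB$, which is central in the image. Being nilpotent and perfect, the image is trivial, so $L$ is central in $U$.

Let $a$ be a unit, let $r\in L$ and put $b:=ra$. By Lemma~\ref{lem:layers}, $h:=\mu_a^{-1}\mu_b$ acts trivially on $\overline U$ and on $L$. Hence $x\mapsto x^{-1}(xh)$ induces a homomorphism $\overline U\to L$, which must be trivial. Thus $a\mu_b=a^{-1}h=a^{-1}$. On the other hand, Proposition~\ref{prop:EF}\ref{it:central} gives
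\[a\mu_b=(r^{-1}b)\mu_b=r^{-1}b^{-1}=r^{-2}a^{-1}.\]
So $L$ has exponent $2$, contrary to Proposition~\ref{prop:quadratic}.
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $\M$ be a separated special local Moufang set with non-trivial radical, satisfying $(\mathrm T_5)$. The following are equivalent:
\begin{enumerate}
\item the root groups are abelian;
\item some $\mu$-map is an involution;
\item\label{it:unip} for some unit $a$, the element $\mu_a^2$ acts trivially on every layer.
\end{enumerate}
If $\M$ is strongly separated, then these conditions hold.
\end{theorem}
\begin{proof}
The implications (\textit{i})$\Rightarrow$(\textit{ii})$\Rightarrow$(\textit{iii}) follow from Lemma~\ref{lem:Q}. Assume \ref{it:unip}. We show by induction that $U/I_n$ is abelian for all $n$, which gives (\textit{i}). The case $n=1$ is Proposition~\ref{prop:resabelian}. For the induction step, we may assume that $I_{n+1}$ is trivial and that $U/L$ is abelian, where $L=I_n$.

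By Proposition~\ref{prop:EF}, we have $\Pi=0$, so $E_a=E_a\Pi=0$. The kernel of the action of $\overline U$ on $L$ is thus non-trivial. It is $H$-invariant, so Theorem~\ref{thm:SW} shows that $L$ is central in $U$. The automorphism $h_a$ induces the fourth power map on $L$, by Proposition~\ref{prop:EF}\ref{it:torus}, and also on $U/L$, by \eqref{eq:basic}. For $x,y\in U$, the commutator $k:=x^{-1}y^{-1}xy\in L$ is bimultiplicative and depends only on $xL$ and $yL$. Hence $k^4=kh_a=k^{16}$, and $k$ is trivial by Proposition~\ref{prop:quadratic}.

Finally, $\mu_a^2\in G_1\cap H$, because the residue has abelian root groups. If the filtration is $G_1$-central, then \ref{it:unip} follows from Lemma~\ref{lem:layers}.
\end{proof}

For the residue, no condition on the $\mu$-maps is needed. The last part of the following proof uses the idea, due to Timmesfeld \cite{Tim}, that a quadratic module embeds a rank one group's root group in an associative structure.

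\begin{theorem}\label{thm:residue}
A Moufang set satisfying $(\mathrm T_5)$ comes from a Jordan division pair if and only if it is the residue of a separated special local Moufang set with non-trivial radical.
\end{theorem}
\begin{proof}
One direction is Example~\ref{ex}(2). Conversely, let $\M$ be such a local Moufang set. As before, we may assume that $R$ is a layer $L$. By Proposition~\ref{prop:resabelian}, $\overline U$ is abelian.

Fix a unit $a$ and use the notation of Proposition~\ref{prop:EF}. The orthogonal idempotents $1-\Pi$, $EF$ and $FE$ give a decomposition $L=L_0\oplus L_1\oplus L_2$. On these summands, $\mu_a^2$ acts as $1,-1,-1$, and $h_a$ acts as $4,2,8$. If $L_1=0$, then $E=EFE=0$ and $\mu_a^2$ is trivial on $L$. In this case, the result follows from Theorems~\ref{thm:abelian} and~\ref{thm:socle}\ref{it:quot}. So assume that $L_1\neq0$.

For every unit $b$, we have $b\mu_a^2\sim b$ and $bh_a\sim b^4$. Hence $E_b$ and $F_b$ commute with $\mu_a^2$, while
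\[h_a^{-1}E_bh_a=4E_b,\qquad h_a^{-1}F_bh_a=\tfrac14F_b.\]
Since $30$ is invertible on $L$, a comparison of eigenvalues shows that $E_b$ annihilates $L_0\oplus L_2$ and maps $L_1$ into $L_2$. Likewise, $F_b$ annihilates $L_0\oplus L_1$ and maps $L_2$ into $L_1$. So the images of the idempotents $E_bF_b$ and $F_bE_b$ lie in $L_1$ and $L_2$. Interchanging $a$ and $b$, we see that they are equal to $L_1$ and $L_2$. Thus $E_b\colon L_1\to L_2$ is an isomorphism with inverse $F_b$.

We now use the additive notation of section~\ref{sec:abelian} for the residue. Since $E_xE_z=0$ and $F_yF_w=0$, the maps $x\mapsto E_x$ and $y\mapsto F_y$, extended by zero, are additive on its two root groups. They are injective, and $F_{x^*}=-E_x^{-1}$. If $x$, $c$ and $x+c$ are non-zero, then \eqref{eq:hua} gives
\[E_x+E_{c^*Q_x}=\bigl(E_x^{-1}-(E_x+E_c)^{-1}\bigr)^{-1}=E_x+E_xE_c^{-1}E_x.\]
Hence $E_{c^*Q_x}=E_xE_c^{-1}E_x$. This also holds for $x=-c$, and for $x=0$ if we set $Q_0:=0$. So $x\mapsto Q_x$ is quadratic, $\overline\M$ satisfies (J4), and Proposition~\ref{prop:J4} completes the proof.
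\end{proof}

We arrive at the characterization announced in the introduction.

\begin{theorem}\label{thm:main}
Let $\M$ be a locally faithful local Moufang set satisfying $(\mathrm T_5)$.
\begin{enumerate}
\item If $\M$ is strongly separated, then $\M\cong\M(V)$ for a local Jordan pair $V$ if and only if $\M$ is special.
\item If $\M$ is separated, then $\M\cong\M(V)$ for a local Jordan pair $V$ if and only if $\M$ is special and some $\mu$-map is an involution.
\end{enumerate}
\end{theorem}
\begin{proof}
Every $\M(V)$ is special and has involutory $\mu$-maps \cite[Propositions~4.14 and~4.17]{DR2}. Conversely, let $\M$ be special. Then $H$ is non-trivial, since $ah_a=a^4\neq a$ for every unit $a$. By local faithfulness, the radical is non-trivial. In both cases the root groups are abelian by Theorem~\ref{thm:abelian}, so Theorem~\ref{thm:socle}\ref{it:faithful} applies.
\end{proof}

\begin{remark}\label{rem:limits}
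By Theorem~\ref{thm:residue}, the two conjectures for Moufang sets satisfying $(\mathrm T_5)$ are together equivalent to a lifting statement: every special Moufang set is the residue of a separated special local Moufang set with non-trivial radical. We have no construction of such a lift that does not start from a Jordan pair. Nor do we know whether it is necessary to factor out the socle in Theorem~\ref{thm:socle}, or whether separatedness can be dropped there.
\end{remark}

\end{document}
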